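\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{Bigness of Tautological Bundles by Counting Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Oprea's criterion for tautological bundles over the Hilbert scheme of points of a $K3$ surface to be big and nef. No formula for the Segre integrals is needed. We show that if a rank $r$ bundle $F$ on a non-uniruled surface is $(k-1)$-very ample, $k\geq 2$, then $F^{[k]}$ is big exactly when $h^0(F)\geq (r+2)k$. The same statement covers the other $K$-trivial surfaces and surfaces of general type, and proves Oprea's conjecture for Enriques surfaces.
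\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective surface $X$ and a vector bundle $F\to X$ of rank $r$. Over the Hilbert scheme $X^{[k]}$ of length $k$ subschemes $\zeta\subset X$, the spaces $H^0(F\otimes\mathcal O_\zeta)$ fit together into a bundle $F^{[k]}$ of rank $rk$. One calls $F$ \emph{$(k-1)$-very ample} if $H^0(F)$ surjects onto each of these spaces. One calls $F^{[k]}$ \emph{big and nef} if $\mathcal O(1)$ is big and nef on the bundle $\mathbb P\big(F^{[k]}\big)$ of one dimensional quotients.

For $K3$ surfaces and $k=2,3$, families of big and nef tautological bundles were found by Bini, Boissi\`ere and Flamini \cite{BBF}. Oprea \cite[Theorem 2.1]{O} then obtained a criterion valid for all $k$, by showing that the top Segre integral of $F^{[k]}$ is positive. His starting point is the closed formula of Marian, Oprea and Pandharipande \cite{MOP}. That formula rests on the universality theorem of \cite{EGL}, on the existence of stable bundles with prescribed Mukai vectors, on Reider-type vanishings (used in rank $1$ by Voisin \cite{V}), and on a residue calculation.

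The purpose of this note is to prove the criterion without any of these inputs.

\subsection{Results}
\begin{itemize}
\item[$(i)$] We reprove Oprea's theorem for $K3$ surfaces, for all ranks and all $k$, see Theorem~\ref{k3}. For $k\geq2$ it follows from a necessary and sufficient condition valid on every non-uniruled surface, Theorem~\ref{main}.
\item[$(ii)$] The same bound $\chi\geq(r+2)k$ works for all $K$-trivial surfaces, see Theorem~\ref{ktriv}. This proves \cite[Conjecture 3.7]{O} on Enriques surfaces.
\item[$(iii)$] We recover the bigness statements of \cite{O} for surfaces of general type and for $K3$ blowups, see Section~\ref{other}.
\end{itemize}

The idea is as follows. If $F^{[k]}$ is not big, certain spaces of sections vanishing at $k$ general points are forced to vanish along curves through these points. A dimension count shows that the curves are rational, so $X$ is uniruled. The tools are generic smoothness, Bertini's theorem, Riemann--Roch, and the finiteness of the $m$-torsion of a Jacobian.

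The method comes from the theory of secant varieties. The translation into singular sections is Terracini's lemma \cite{T}. Tangential projections, and the distinction between reducible and irreducible contact curves, underlie Terracini's classification of defective surfaces as reproved by Chiantini and Ciliberto \cite{CC}. In rank $1$, Theorem~\ref{main} is essentially contained in that classification. Ballico and Fontanari \cite{BF} show that defective varieties are uniruled under additional hypotheses, but this says nothing about $\mathbb P(F)$ for $r\geq2$, which is always uniruled. Closest to us in higher rank is Sierra's study of secant lines to scrolls \cite[Proposition 1 and Theorem 6]{S}, which he credits in part to Zak. Versions of both of our lemmas appear there. What we add are the two dimension counts in Section~\ref{proof}, which handle all $r$ and $k$ at once. None of the results just mentioned is used in the proof.

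\subsection{Applications}
For $k\geq 2$, the image of $\mathbb P\big(F^{[k]}\big)\to\mathbb P\big(H^0(F)\big)$ is the variety swept out by the spans of $k$ points of the scroll $\mathbb P(F)$. Thus Theorem~\ref{main} also says that, when $X$ is not uniruled and $h^0(F)\geq (r+2)k$, this secant variety has the expected dimension $(r+2)k-1$. Positivity of the top Segre integral becomes a consequence, although we do not obtain its value.

\subsection{Plan of the paper}
Section~\ref{seck3} contains the complete proof for $K3$ surfaces. The short Sections~\ref{secktriv} and~\ref{other} draw the consequences for other surfaces.

\section{$K3$ surfaces}\label{seck3}

For a rank $r$ bundle $F$ on a $K3$ surface, with Mukai vector $v$, put
\[
\chi=\chi(F),\qquad \delta=1+\frac12\langle v,v\rangle=1+\frac12c_1(F)^2-r(\chi-r).
\]

\begin{Theorem}[Oprea]\label{k3}
Let $F$ be a $(k-1)$-very ample bundle on a $K3$ surface, with $\chi\geq(r+2)k$ and $\delta\geq0$. Then $F^{[k]}$ is big and nef.
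\end{Theorem}

We derive this from the following statement.

\begin{Theorem}\label{main}
Let $X$ be a smooth projective surface which is not uniruled, let $k\geq2$, and let $F\to X$ be $(k-1)$-very ample of rank $r$. Then $F^{[k]}$ is big and nef if and only if $h^0(F)\geq(r+2)k$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{k3}]
Note that $F$ is globally generated. For $k=1$, the line bundle $\mathcal O(1)$ on $\mathbb P(F)$ is therefore nef. By Riemann--Roch, its top self-intersection is
\[
c_1(F)^2-c_2(F)=\delta+(r+1)(\chi-r-1)>0,
\]
so it is big.

Let $k\geq2$. A nonzero map $F\to\mathcal O_X$ would send some section of $F$ to $1$, so it would be surjective. The sections of $\mathcal O_X$ would then separate points, which is absurd. By Serre duality $h^2(F)=0$, and hence $h^0(F)\geq\chi\geq(r+2)k$. Since $K3$ surfaces are not uniruled, Theorem~\ref{main} applies.
\end{proof}

\subsection{Two lemmas}

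Until the end of Section~\ref{seck3}, $X$ is any smooth projective surface, $k\geq 2$, and $F$ is $(k-1)$-very ample. Write $V=H^0(F)$. For a subspace $U\subset V$ and a finite set or a curve $Z\subset X$, let $U(-Z)$ consist of the sections in $U$ that vanish on $Z$. We will use repeatedly that
\begin{equation}\label{sep}
\codim_V V(-Z)=rk\qquad\text{for every set $Z$ of $k$ distinct points.}
\end{equation}

Let $E$ be the total space of $F^\vee$. Its points are pairs $y=(x,\lambda)$ with $\lambda\in F_x^\vee$. A section $s$ defines the function $y\mapsto\lambda(s(x))$ on $E$. We say that $s$ is \emph{singular at $y$} if the differential of this function vanishes at $y$, that is, if
\[
s(x)=0,\qquad \lambda\circ ds(x)=0.
\]
These are $r+2$ linear conditions on $s$. Each subspace $U\subset V$ gives a map
\[
e_U\colon E\to U^\vee,\qquad e_U(y)(s)=\lambda(s(x)).
\]
The sections of $U$ singular at $y$ form the annihilator of the image of $de_U$ at $y$.

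\begin{Lemma}\label{l1}
Assume that for general $y\in E$, the sections of $U$ singular at $y$ form a nonzero subspace, of codimension $c$ in $U$.
\begin{itemize}
\item[$(i)$] We have $c\geq2$.
\item[$(ii)$] Suppose in addition that $c\leq r+1$ and that $U$ generates $F$ over a dense open set $\Omega$. Then $c=r+1$, and the image of
\[
\varphi\colon\Omega\to\operatorname{Gr}(r,U^\vee),\qquad x\mapsto F_x^\vee,
\]
is a curve. An irreducible curve which meets $\Omega$, and on which a nonzero section of $U$ vanishes, is contracted by $\varphi$.
\end{itemize}
\end{Lemma}

\begin{proof}
The closure $Y$ of $e_U(E)$ is an irreducible cone spanning $U^\vee$. By generic smoothness, $\dim Y=c<\dim U$. Hence $Y$ is not a linear space, which gives $(i)$.

In case $(ii)$, $Y$ is the closure of the union of the $r$-dimensional spaces $\varphi(x)$. As $Y$ is not linear, $\varphi$ is nonconstant and $c=r+1$. If the image of $\varphi$ were a surface, a general $w\in Y$ would lie on infinitely many of the spaces $\varphi(x)$. These are hyperplanes in the tangent space $T_wY\subset U^\vee$, so their union is Zariski dense in $T_wY$. Then $Y=T_wY$ would be linear. Thus the image of $\varphi$ is a curve.

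Finally, a section vanishing on a noncontracted curve that meets $\Omega$ annihilates a dense set of the spaces $\varphi(x)$. It therefore annihilates all of them, and is zero.
\end{proof}

In the situation of $(ii)$, exactly one irreducible curve contracted by $\varphi$ passes through a general point $x$, and it is smooth at $x$. Every section in $U(-x)$ vanishes along this curve, since $U(-x)$ is the annihilator of $\varphi(x)$.

\begin{Lemma}\label{l2}
An irreducible curve $\Gamma\subset X$ with $\codim_V V(-\Gamma)\leq rk$ is rational.
\end{Lemma}

\begin{proof}
By \eqref{sep}, evaluating $V/V(-\Gamma)$ at any $k$ distinct points of $\Gamma$ is an isomorphism. Fix distinct points $z_1,\dots,z_{k-2}\in\Gamma$, and let $\Gamma^\circ$ be the set of the other smooth points. For $z\in\Gamma^\circ$, the elements of $V/V(-\Gamma)$ vanishing at $z_1,\dots,z_{k-2},z$ form an $r$-dimensional space, which generates $F$ over $\Gamma^\circ\setminus\{z\}$. The wedge product of a basis is a section of $\det F$ on the normalization $C$ of $\Gamma$. Its divisor is $mz+D$, where $m\geq1$ and $D$ is supported on the finite set $C\setminus\Gamma^\circ$.

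The degree is fixed, so only finitely many pairs $(m,D)$ occur. Hence for some $m\geq 1$, infinitely many of the divisors $mz$ are linearly equivalent. If $C$ had positive genus, its Jacobian would have infinitely many $m$-torsion points.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

Since $V$ generates $F^{[k]}$, the line bundle $\mathcal O(1)$ is pulled back under a morphism
\[
\mathbb P\big(F^{[k]}\big)\to\mathbb P(V).
\]
It is therefore nef, and it is big exactly when this morphism is generically finite onto its image. The source has dimension $(r+2)k-1$, so $\dim V\geq(r+2)k$ is necessary.

Now assume that $\dim V\geq(r+2)k$ and that $F^{[k]}$ is not big. We will find a rational curve through a general point of $X$.

Over the reduced subschemes, and after ordering their points, the morphism above is induced by
\[
E^k\to V^\vee,\qquad (y_1,\dots,y_k)\mapsto e_V(y_1)+\dots+e_V(y_k).
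\]
The differential of this map cannot be generically injective. Thus, for general points $y_i=(x_i,\lambda_i)$, the sections singular at $y_1,\dots,y_k$ have codimension less than $(r+2)k$.

Let $j$ be the least integer for which
\[
W=\{s\in V\colon s\text{ vanishes at }x_1,\dots,x_k\text{ and is singular at }y_1,\dots,y_j\}
\]
has codimension less than $rk+2j$. By \eqref{sep}, $j\geq1$. Since $\dim V\geq (r+2)k$, we have $W\neq0$. From now on we fix the general points $x_{j+1},\dots,x_k$, and set
\[
V'=V(-x_{j+1}-\dots-x_k).
\]
Our constructions depend algebraically, and symmetrically, on the general point $p=(y_1,\dots,y_j)$ of $E^j$. For $1\leq i\leq j$, define
\[
U_i=\{s\in V'\colon s\text{ is singular at }y_l\text{ for all }l\leq j,\ l\neq i\},\qquad K_i=U_i(-x_i).
\]
By the minimality of $j$, the conditions defining $K_i$ are independent:
\begin{equation}\label{Ki}
\codim_VK_i=rk+2(j-1).
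\end{equation}
In particular, $U_i$ generates $F$ at $x_i$. The sections of $U_i$ singular at $y_i$ form the space $W$, which has codimension at most $r+1$ in $U_i$. Since $U_i$ does not depend on $y_i$, Lemma~\ref{l1}$(ii)$ applies to it. It shows that $W$ is a hyperplane in $K_i$. It also provides a map $\varphi_i$, defined on an open set $\Omega_i\ni x_i$, and a contracted irreducible curve $\Gamma_i$ through $x_i$, smooth at $x_i$, such that
\[
\text{all sections in $K_i$ vanish along $\Gamma_i$.}
\]
A section in $K_i\setminus W$ is singular at each of $y_1,\dots,y_j$ except $y_i$. The lines $K_i/W$ are therefore independent, and $K=K_1+\dots+K_j$ satisfies
\begin{equation}\label{K}
\dim K/W=j,\qquad \codim_VK=rk+j-1.
\end{equation}

\begin{Claim}\label{claim}
Either $\Gamma_1$ does not depend on $y_2,\dots,y_j$, or else $j\geq2$ and $\Gamma_1=\dots=\Gamma_j$.
\end{Claim}

\begin{proof}
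Suppose that $\Gamma_1$ moves when, say, $y_2$ varies and the other points stay fixed. The space $U_2$ and the map $\varphi_2$ do not change. The nonzero subspace $W\subset U_2$ vanishes along $\Gamma_1$, so by Lemma~\ref{l1}$(ii)$, the curve $\Gamma_1$ is contracted by $\varphi_2$ whenever it meets $\Omega_2$. The moving curves $\Gamma_1$ cover a dense open subset of $X$, and they all contain $x_1$. Hence the contracted curve through a general point contains $x_1$. In other words, $x_1\in\Gamma_2$ for general $p$.

By symmetry, $x_2\in\Gamma_1$. Then $\Gamma_1$ is a curve through $x_2$ contracted by $\varphi_2$, so $\Gamma_1=\Gamma_2$. By symmetry again, all the $\Gamma_i$ coincide.
\end{proof}

We show that $\Gamma=\Gamma_1$ is rational in both cases. As $x_1\in \Gamma$ is a general point of $X$, this completes the proof.

\medskip
\noindent\emph{Case $(a)$: $\Gamma$ does not depend on $y_2,\dots,y_j$.} This includes the case $j=1$. Start with $V'(-\Gamma)$, and impose singularities at $y_2,\dots,y_j$ one at a time. Each point is general with respect to the space obtained before it, and we end with $K_1\neq0$. By Lemma~\ref{l1}$(i)$, every step lowers the dimension by at least $2$. Using \eqref{Ki}, we find
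\[
\codim_VV(-\Gamma)\leq\codim_VV'(-\Gamma)\leq\codim_VK_1-2(j-1)=rk.
\]
By Lemma~\ref{l2}, $\Gamma$ is rational.

\medskip
\noindent\emph{Case $(b)$: $j\geq2$ and $\Gamma=\Gamma_1=\dots=\Gamma_j$.} Now all of $K$ vanishes along $\Gamma$. We differentiate with respect to $p$. Over a dense open set $P\subset E^j$, the spaces $K$ form a subbundle of the trivial bundle with fiber $V'$, and the curves $\Gamma$ are the reduced fibers of a divisor in $P\times X$. Fix a general $p\in P$, and let $g$ be an equation of this divisor on a Zariski neighborhood of the points $(p,x_1),\dots,(p,x_j)$. Each tangent vector $\xi\in T_pP$ gives a regular function
\[
n_\xi=(\partial_\xi g)|_\Gamma
\]
on the part $\Gamma^\circ$ of $\Gamma$ which lies in this neighborhood.

Differentiating the identity $g(p,x_i)=0$ gives $n_\xi(x_i)=-d_xg(\xi_i)$, where $\xi_i\in T_{x_i}X$ is the velocity of $x_i$. The $\xi_i$ are arbitrary, and $d_xg\neq0$ at $x_i$ because $\Gamma$ is smooth there. Hence the functions $n_\xi$ form a vector space of dimension at least $j$.

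Suppose that $\Gamma$ is not rational. On a curve of positive genus, $h^0(D)\leq\deg D$ whenever $\deg D>0$. So on the normalization of $\Gamma$, the moving part of the linear system defined by the $n_\xi$ has degree at least $j$. By Bertini's theorem, we can choose $\xi$ so that $n_\xi\neq0$ vanishes on a set $Z$ of $j$ distinct points of $\Gamma^\circ\setminus\{x_{j+1},\dots,x_k\}$. Consider the linear map
\[
\mu\colon K\to H^0(\Gamma^\circ,F),\qquad s\mapsto n_\xi\cdot(s/g)|_{\Gamma^\circ}.
\]
If $\mu(s)=0$, then $s$ vanishes to order two along $\Gamma$, so $s\in W$. By \eqref{K},
\[
\operatorname{rank}\mu\geq j.
\]
On the other hand, extend $s\in K$ to a local section of the subbundle over $P$, and write this extension as $s=ga$. Then $\partial_\xi s\in V'$, and
\[
(\partial_\xi s)|_{\Gamma^\circ}=n_\xi\cdot a|_{\Gamma^\circ}=\mu(s).
\]
Thus $\mu(s)$ is the restriction of a section in $V'(-Z)$. This space has codimension $rk$ in $V$ by \eqref{sep}, and it contains $K$, which restricts to zero on $\Gamma$. By \eqref{K},
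\[
\operatorname{rank}\mu\leq\dim V'(-Z)/K=j-1.
\]
This contradiction shows that $\Gamma$ is rational. \qed

\begin{Remark}
Neither the assumption on $X$ nor the assumption $k\geq2$ can be dropped from Theorem~\ref{main}. The bundle $\mathcal O_{\mathbb P^2}(2)^{[2]}$ is not big although $h^0=6$, since the secant variety of the Veronese surface is a hypersurface. For $k=1$, twice the fiber class of an elliptic $K3$ surface is globally generated and has $3$ sections, but it is not big. Note also that the hypothesis $\delta\geq0$ of Theorem~\ref{k3} was used only for $k=1$.
\end{Remark}

\section{Other $K$-trivial surfaces}\label{secktriv}

Suppose that $K_X$ is numerically trivial, and put
\[
v=\operatorname{ch}(F)\sqrt{\operatorname{Td}(X)},\qquad \delta=\frac12\big(\chi(\mathcal O_X)+\langle v,v\rangle\big).
\]
This agrees with the conventions of \cite{O} for $K3$, abelian, bielliptic and Enriques surfaces.

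\begin{Theorem}\label{ktriv}
Let $F$ be a $(k-1)$-very ample bundle of rank $r$ on $X$, with $\chi\geq(r+2)k$. If $k=1$, assume also that $\delta\geq0$. Then $F^{[k]}$ is big and nef.
\end{Theorem}

\begin{proof}
For $k=1$, Riemann--Roch and the bound $\chi(\mathcal O_X)\leq2$ give
\[
c_1(F)^2-c_2(F)=\delta+(r+1)\Big(\chi-\frac{r+1}{2}\chi(\mathcal O_X)\Big)>0.
\]
Let $k\geq2$. Since $F$ is globally generated, a nonzero map $F\to K_X$ would produce a nonzero section of $K_X$, forcing $K_X=\mathcal O_X$. We excluded maps to $\mathcal O_X$ in the proof of Theorem~\ref{k3}. Hence $h^2(F)=0$ and $h^0(F)\geq\chi$. As $X$ is not uniruled, Theorem~\ref{main} applies.
\end{proof}

For abelian and bielliptic surfaces, this contains \cite[Theorem 3.1]{O}. For Enriques surfaces, the result was proved in odd rank under the assumptions $\chi\geq2(r+1)k$ and $\delta\geq0$ in \cite[Theorem 3.6]{O}. It was conjectured in all ranks for $\chi\geq\big(\frac{5r}{4}+2\big)k$ and $\delta\geq0$ in \cite[Conjecture 3.7]{O}. Both statements follow from Theorem~\ref{ktriv}.

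\begin{Remark}
Computer experiments reported in \cite{O} indicate that, on Enriques surfaces, $\chi\geq(r+2)k$ is not enough to make the Segre formula positive. There is no conflict with Theorem~\ref{ktriv}, which shows that the offending numerical invariants do not come from $(k-1)$-very ample bundles.
\end{Remark}

\section{Other geometries}\label{other}

\begin{Corollary}\label{gt}
Let $L$ be a $(k-1)$-very ample line bundle on a minimal surface of general type, with $k\geq2$. If $\chi(L)\geq3k$ and $L.K_X>K_X^2$, then $L^{[k]}$ is big and nef.
\end{Corollary}

\begin{proof}
Since $K_X$ is nef and $(K_X-L).K_X<0$, we have $h^2(L)=0$. Hence $h^0(L)\geq3k$, and we conclude by Theorem~\ref{main}.
\end{proof}

For $k\geq2$, this improves \cite[Theorem 4.4]{O}, where $L.K_X\geq2K_X^2+k+1$ is assumed. The case $k=1$ of that theorem follows from Noether's inequality $2\chi(\mathcal O_X)\leq K_X^2+6$, which gives
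\[
L^2=2\chi(L)-2\chi(\mathcal O_X)+L.K_X\geq K_X^2+2>0.
\]

Finally, let $X$ be the blowup of a polarized $K3$ surface at a point. Let $H$ be the pullback of the polarization, with $H^2=2h$, let $R$ be the exceptional curve, and set $L=H-\ell R$. Then $h^2(L)=0$ because $(K_X-L).H<0$, and
\[
\chi(L)=2+h-\frac{\ell(\ell+1)}{2}.
\]
Suppose that $L$ is $(k-1)$-very ample, with $k\geq2$. By Theorem~\ref{main}, $L^{[k]}$ is big and nef as soon as $2h>\ell(\ell+1)+6k-6$. This replaces the Segre calculation in \cite[Theorem 4.3]{O}. We do not revisit the criterion for $(k-1)$-very ampleness which is also proved there.

\end{document}
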